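\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite,mathrsfs}

\newtheorem{construction}{Construction}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Sharp Upper Bound on the Size of Conflict-Avoiding Codes in Terms of the Divisors of the Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conflict-avoiding code of length $L$ and weight $w$ allows any $w$ of its users to share a collision channel without feedback. The general upper bound of Shum, Wong and Chen on the number of codewords is about $L/(2w)$. We prove a bound whose main term depends on the divisors of $L$. If $L$ has a divisor $a<w$ such that $L/a$ has many small prime factors, then there are at most about $\frac{m}{4m-2}\cdot\frac{L}{w}$ codewords, where $m=\lceil w/a\rceil$. The constant is best possible for every $m$. It decreases from $1/3$ to $1/4$, and the value $1/4$ is achievable for all $L\geq 5w^2$. Consequently, the lower limit of the optimal code size divided by $L$ is asymptotic to $1/(4w)$ for large $w$, which is half of the known upper limit.
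\end{abstract}

\section{Introduction}

A family of binary sequences of period $L$, each with $w$ ones per period, is a {\em conflict-avoiding code} (CAC) if two different members never have more than one 1 in common in a period, however they are shifted. Such codes are used in the collision channel without feedback~\cite{MM,LT}. Every potential user owns one sequence and transmits in the slots marked by its ones. When at most $w$ users are active, each of them loses at most $w-1$ of its $w$ packets in a period, so one packet gets through. The design problem is to find $M(L,w)$, the largest number of potential users.

Weight three has been studied in detail; see \cite{LT,Jimbo,BMPS} and the references there. Optimal codes of weights four and five were given in~\cite{MMSJ}. For arbitrary weight, Shum, Wong and Chen~\cite{SWC} deduced from Kneser's theorem that
\begin{equation}
M(L,w)\leq\frac{L-1+F(L,w)}{2w-2}\leq \frac{L-1}{2w-2}+\frac{\pi(2w-2)}{2},
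\label{eq:SWC}
\end{equation}
where $F(L,w)\geq 0$ is an explicit correction bounded in terms of $w$, and $\pi$ is the prime counting function. Shum and Wong~\cite{SW} showed that
\begin{equation}
\limsup_{L\to\infty}\frac{M(L,w)}{L}=\frac1{2w-2}.
\label{eq:limsup}
\end{equation}
Lo, Wong, Xu and Zhang~\cite{LWXZ} sharpened the use of Kneser's theorem and found further optimal codes, and Zhao, Ma, Yan and Sun~\cite{ZMYS} gave a bound for equi-difference codes. For $w=3$ and $4\mid L$ the slope $1/4$ in~\eqref{eq:SWC} drops to $7/32$~\cite{Jimbo}. For unrestricted codes of general weight, we know of no earlier bound with slope below $1/(2w-2)$.

By~\eqref{eq:limsup}, a smaller slope has to depend on the arithmetic of $L$. Our main result, Theorem~\ref{thm:main}, states that for $L\geq w^2$, every divisor $a<w$ of $L$, and every $\epsilon>0$,
\[
M(L,w)\leq\frac{m}{4m-2}\cdot\frac Lw\,\big(1+O_\epsilon(\rho^{1-\epsilon})\big).
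\]
Here $m=\lceil w/a\rceil$, and $\rho$ is the product of $1-1/p$ over the primes $p\in(m,w]$ dividing $L/a$. When $\rho$ is small, this improves~\eqref{eq:SWC} by a factor between $3/2$ and $2$. We show that the constant $m/(4m-2)$ is optimal for each $m$, and we obtain the counterpart of~\eqref{eq:limsup},
\[
\liminf_{L\to\infty}\frac{M(L,w)}{L}=\frac{1+o(1)}{4w}\qquad(w\to\infty).
\]
The implied constant in the main bound is very large. We therefore also give a weaker, explicit bound that is useful for small weights.

The proof uses Freiman's theorem in place of Kneser's. A codeword with noticeably fewer than $4w$ differences must have many elements on one arithmetic progression. This is the phenomenon of the Freiman--Bilu theorem, and we extract it in a way similar to Green and Tao~\cite{GT}. Eberhard, Green and Manners~\cite{EGM} exploited the same threshold $4$ for sum-free sets. We then show that few such progressions can have disjoint differences, by counting prime factors as in Erd\H{o}s's work on the multiplication table problem~\cite{Erdos}.

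Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:constr} describes three constructions. The upper bounds are proved in Section~\ref{sec:bound} and compared with the constructions in Section~\ref{sec:optimal}.

\section{Definitions and Notation}\label{sec:def}

Let $\Z_L$ be the integers modulo $L$, and let $w\geq2$. A {\em codeword} is a $w$-element subset $\set I$ of $\Z_L$. We write
\[
d(\set I):=\set I-\set I,\qquad d^*(\set I):=d(\set I)\setminus\{0\}.
\]
An $(L,w)$-$\CAC$ is a collection $\C$ of codewords whose sets $d^*(\set I)$ are pairwise disjoint, and $M(L,w)$ is the largest size of such a collection. Disjointness gives
\begin{equation}
\sum_{\set I\in\C}\ \sum_{x\in d^*(\set I)}f(x)\leq\sum_{x\in\Z_L}f(x)
\label{eq:basic}
\end{equation}
for every non-negative function $f$ on $\Z_L$. In particular $M(L,w)\leq L/(w-1)$. Deleting one element from each codeword shows that $M(L,w+1)\leq M(L,w)$.

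If $\set I$ and $\set J$ are different codewords of a CAC, then the $w^2$ sums in $\set I+\set J$ are distinct. Hence $M(L,w)\leq1$ for $L<w^2$, and nothing is lost by assuming $L\geq w^2$.

The letter $p$ always denotes a prime. For a divisor $a<w$ of $L$, put
\begin{equation}
m:=\Big\lceil\frac wa\Big\rceil,\qquad
\rho:=\prod_{\substack{p\mid (L/a)\\ m<p\leq w}}\Big(1-\frac1p\Big).
\label{eq:rho}
\end{equation}
We use Mertens' estimates
\begin{gather*}
\sum_{p\leq x}\frac1p=\log\log x+O(1),\\
\sum_{p\leq x}\frac{\log p}p=\log x+O(1).
\end{gather*}
The first one shows that $\rho\geq c/\log w$ for an absolute constant $c>0$. We also use the bound $\tau(L)=O(L^{1/4})$ for the number of divisors of $L$.

\section{Constructions of CAC}\label{sec:constr}

The first construction is standard; compare \cite{MMSJ,SWC}.

\begin{construction}\label{con:line}
Let $N\geq 2w-1$, and let $p\geq w$ be a prime not dividing $N$. The $p$ sets
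\[
\{(i,iu):0\leq i<w\}\subseteq\Z_N\times\Z_p,\qquad u\in\Z_p,
\]
form an $(Np,w)$-$\CAC$.
\end{construction}

Indeed, the first coordinate of a non-zero difference $(i,iu)$, $0<|i|<w$, determines $i$, and the second then determines $u$.

The second construction is a variant of the extended prime sequences~\cite{YK}. It requires no divisibility property of $L$.

\begin{construction}\label{con:plane}
Let $R$ be a positive integer with $(2R-1)^2\leq L$, and let $n$ be a prime with $R\leq n<R^2/(w-1)$. Then there is an $(L,w)$-$\CAC$ with $n+1$ codewords.
\end{construction}

\begin{IEEEproof}
The map $\psi(x,y)=x+(2R-1)y \bmod L$ is injective on the integer points of $(-R,R)^2$. Let $U$ be one of the $n+1$ one-dimensional subspaces of $\Z_n^2$. Its $n$ cosets partition the $R^2$ integer points of $[0,R)^2$, so one coset contains at least $w$ of them. Take the image under $\psi$ of $w$ such points as a codeword.

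A difference of two of these points is a non-zero vector in $(-R,R)^2$ whose reduction modulo $n$ lies in $U$. The reduction is non-zero because $R\leq n$, so it determines $U$. Different subspaces therefore give disjoint sets of non-zero differences.
\end{IEEEproof}

{\em Example 1:} For $L=25$ and $w=R=n=3$ we can take the codewords $\{0,1,2\}$, $\{0,5,10\}$, $\{0,6,12\}$ and $\{0,7,11\}$.

\begin{corollary}\label{cor:lower}
As $L\to\infty$, uniformly for $2\leq w\leq\sqrt{L/5}$,
\[
M(L,w)\geq(1-o(1))\frac{L}{4w-4}.
\]
\end{corollary}

\begin{IEEEproof}
Take $R=\lfloor(\sqrt L+1)/2\rfloor$, and let $n$ be the largest prime below $R^2/(w-1)$. This quantity tends to infinity, so the prime number theorem gives $n\sim L/(4w-4)$. Moreover $n/R\geq\sqrt5/2-o(1)$, so $n\geq R$ for large $L$.
\end{IEEEproof}

The third construction uses Pippenger's theorem on hypergraph matchings~\cite{PS}: for every $k\geq2$ and $\eta>0$ there is $\delta>0$ such that every $k$-uniform $n$-regular hypergraph, in which any two vertices lie in at most $\delta n$ common edges, has a matching covering at least a fraction $1-\eta$ of the vertices.

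\begin{construction}\label{con:strip}
Fix a prime $a$, an integer $m$ with $2\leq m\leq a$, and an integer $N\geq(2a-1)(2m-1)$ not divisible by $a$. As $\ell\to\infty$ through the primes, there is an $(Na\ell,ma)$-$\CAC$ with $(1-o(1))a\ell$ codewords.
\end{construction}

\begin{IEEEproof}
Let $\ell>N$ and $n=a\ell$, so that $\Z_{Nn}\cong\Z_N\times\Z_n$. For $u=(u_1,u_2)\in\Z_n^2$, let $\set I_u$ consist of the $ma$ elements
\[
\big(i+(2a-1)j,\ iu_1+ju_2\big),\quad 0\leq i<a,\ 0\leq j<m.
\]
The non-zero differences of $\set I_u$ are given by the same formula with $v=(i,j)\neq(0,0)$, $|i|<a$, $|j|<m$. Their first coordinate determines $v$. Thus $\set I_u$ and $\set I_{u'}$ conflict if and only if $v\cdot u=v\cdot u'$ for some such $v$. Since $\gcd(i,j)<a$ is invertible modulo $n$, it suffices to consider primitive $v$. Let $V$ contain one vector from each pair $\pm v$ of primitive vectors in this range.

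Form a hypergraph on $V\times\Z_n$ with an edge $\{(v,v\cdot u):v\in V\}$ for each $u\in\Z_n^2$. It is $|V|$-uniform. It is $n$-regular, because $u\mapsto v\cdot u$ is onto for primitive $v$. Two different vectors $v,v'\in V$ have a determinant $\Delta$ with $0<|\Delta|<2am$. Every $u$ with $v\cdot u=v'\cdot u=0$ satisfies $\Delta u=0$, so two vertices lie in at most $\Delta^2$ common edges. This bound does not depend on $\ell$. Pippenger's theorem gives $(1-o(1))n$ disjoint edges, and the corresponding codewords form a CAC.
\end{IEEEproof}

\section{Upper Bounds on the Size of CAC}\label{sec:bound}

We begin with an explicit bound, which shows in the simplest case how a divisor comparable to $w$ lowers the slope. It reduces the problem to weight three, where the constant $7/32$ is due to~\cite{Jimbo}.

\begin{theorem}\label{thm:explicit}
If $2a<w$ and $4a$ divides $L$, then
\[
M(L,w)\leq\frac{7L}{32a}+2.
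\]
\end{theorem}

\begin{IEEEproof}
Every codeword has three elements that are congruent modulo $a$. Keep these three and translate them into $a\Z_L\cong\Z_{L/a}$. This shows that $M(L,w)\leq M(N,3)$, where $N=L/a$ is a multiple of $4$.

On $\Z_N$, let $f(x)$ be $1/8$, $3/8$ or $1/4$ according as $x$ is odd, $x\equiv2$ or $x\equiv0 \pmod 4$. The sum of $f$ is $7N/32$. At most two codewords of an $(N,3)$-$\CAC$ have a difference of order $2$ or $3$. Each other codeword has either four distinct non-zero differences $\pm g,\pm2g$, or six, of which at most four are odd. In both cases the sum of $f$ over these differences is at least $1$. Now apply~\eqref{eq:basic}.
\end{IEEEproof}

With $a=\lfloor(w-1)/2\rfloor$, the slope is smaller than that of~\eqref{eq:SWC} for every odd $w$ and every even $w\geq10$.

{\em Example 2:} The bound of~\cite{SWC} gives $M(1200,7)\leq100$. Theorem~\ref{thm:explicit} with $a=3$ gives $M(1200,7)\leq89$.

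\medskip

For the sharp bound we need the following form of Freiman's theorem.

\begin{theorem}[Green--Ruzsa \cite{GR}, Tao--Vu \cite{TV}]\label{thm:GR}
There is an absolute integer constant $C\geq2$ with the following property. If $\set I\subseteq\Z_L$ is non-empty and $|d(\set I)|\leq4|\set I|$, then there are a subgroup $H$, an integer $0\leq r\leq C$, elements $x_0,g_1,\ldots,g_r\in\Z_L$ and integers $N_1\geq\cdots\geq N_r\geq1$ such that
\begin{enumerate}
\item[(i)] every element of $\set I$ has the form $x_0+h+\sum_i n_ig_i$ with $h\in H$ and $|n_i|\leq N_i$;
\item[(ii)] the sums $h+\sum_i n_ig_i$ with $h\in H$ and $|n_i|\leq2N_i$ are all distinct;
\item[(iii)] $|H|\prod_i(2N_i+1)\leq C|\set I|$.
\end{enumerate}
\end{theorem}

The hypothesis implies $|\set I+\set I|\leq16|\set I|$ by the Pl\"unnecke--Ruzsa inequality. The main theorem of~\cite{GR} then gives a coset progression satisfying (i) and (iii). By~\cite{TV}, it lies in a $2$-proper coset progression of no larger rank whose size is larger by a bounded factor. This gives (ii).

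The next inequality is a case of a theorem of Grynkiewicz and Serra~\cite{GS}. We include a short proof.

\begin{lemma}\label{lem:lines}
If a finite set $A\subseteq\Z^r$ meets exactly $s\geq1$ lines parallel to the first coordinate axis, then
\[
|A-A|\geq4|A|-\frac{2|A|}s-2s+1.
\]
\end{lemma}

\begin{IEEEproof}
Write $A=\bigcup_{i=1}^s X_i\times\{y_i\}$, where $X_i\subseteq\Z$ and $y_1<\cdots<y_s$ in the lexicographic order on $\Z^{r-1}$. Consider a path from $(i,k)=(1,s)$ to $(s,1)$ in which each step increases $i$ by one or decreases $k$ by one. The vector $y_i-y_k$ increases strictly along the path, and $|X_i-X_k|\geq|X_i|+|X_k|-1$. Hence
\[
|A-A|\geq\sum_{(i,k)\text{ on the path}}\big(|X_i|+|X_k|-1\big).
\]
Choose the path uniformly at random. The numbers of $k$-steps made at $i=1,\ldots,s$ form a uniformly random $s$-tuple of non-negative integers with sum $s-1$. By symmetry, each value of $i$ occurs at $(2s-1)/s$ points of the path on average, and the same holds for $k$. The expected value of the right-hand side is therefore $(2s-1)(2|A|/s-1)$.
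\end{IEEEproof}

Let $\set T$ be the set of elements of $\Z_L$ of order less than $2C$, so that $|\set T|\leq2C^2$. We say that a codeword $\set I$ has a {\em line of size $T$ with generator $g\in\Z_L$} if there are a set $X$ of $T$ integers, of diameter at most $Cw$, and distinct elements
\[
\delta_j\in d^*(\set I)\cap(jg+\set T),\qquad j\in(X-X)\setminus\{0\}.
\]

\begin{lemma}\label{lem:structure}
Let $\C$ be an $(L,w)$-$\CAC$, let $a<w$ be a positive integer, and put $m=\lceil w/a\rceil$ and $E=4Cw^{1-1/C}$. Apart from at most $2C\tau(L)+2C^2$ codewords, every $\set I\in\C$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $|d^*(\set I)|\geq4w-2w/m-E$;
\item[(b)] $\set I$ has a line of size $T>\max(a,\sqrt w)$, and $|d^*(\set I)|\geq4w-2T-E$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If $|d(\set I)|>4w$, then (a) holds. To each remaining codeword apply Theorem~\ref{thm:GR}.

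Suppose that $|H|\geq2C$. By (i) and (iii), $\set I$ meets at most $Cw/|H|$ cosets of $H$, so one coset contains at least $|H|/C$ of its elements. Hence $d^*(\set I)$ contains at least $|H|/C-1\geq|H|/(2C)$ elements of $H$. At most $2C$ codewords can have the same such $H$, and $\Z_L$ has $\tau(L)$ subgroups. We discard these codewords. We also discard those for which $d^*(\set I)$ meets $\set T$, of which there are at most $2C^2$.

For a codeword that is left, $H\subseteq\set T$ and $d^*(\set I)\cap H=\emptyset$. The map sending an element of $\set I$ to its vector $(n_1,\ldots,n_r)$ in (i) is well defined by (ii), and it is injective. In particular $r\geq1$. Let $A$ be its image. Each $v\in A-A$ gives an element of $d(\set I)$ in $H+\sum_iv_ig_i$, and these cosets are distinct by (ii). Thus $|d(\set I)|\geq|A-A|$.

Let $A$ meet $s$ lines parallel to the first axis. Since $N_1$ is the largest of the $N_i$, (iii) gives
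\[
s\leq\prod_{i\geq2}(2N_i+1)\leq(Cw)^{1-1/r}\leq E/4.
\]
By Lemma~\ref{lem:lines},
\begin{equation}
|d^*(\set I)|\geq4w-2w/s-E/2.
\label{eq:s}
\end{equation}
Among these $s$ lines take one with the most points of $A$, and let $X$ be the set of their first coordinates. Then $T:=|X|\geq w/s$, and $X$ has diameter at most $2N_1\leq Cw$. So $\set I$ has a line of size $T$ with generator $g_1$.

If $T\leq a$, then $s\geq w/a$. As $s$ is an integer, $s\geq m$, and \eqref{eq:s} gives (a). If $T\leq\sqrt w$, then $2w/s\leq2\sqrt w\leq E/2$, and again (a) holds. Otherwise (b) follows from $w/s\leq T$.
\end{IEEEproof}

The next lemma is the main step. It shows that long lines are scarce when $\rho$ is small.

\begin{lemma}\label{lem:scarce}
Let $0<\epsilon<1$, and let $w$ be sufficiently large in terms of $\epsilon$. Let $a<w$ divide $L$, and define $\rho$ by~\eqref{eq:rho}. Suppose that each codeword $\set I$ of an $(L,w)$-$\CAC$ has a line of size $T_{\set I}>\max(a,\sqrt w)$. Then
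\[
\sum_{\set I}T_{\set I}=O_\epsilon(\rho^{1-\epsilon}L).
\]
\end{lemma}

\begin{IEEEproof}
We first record an observation about a set $X$ of $T$ integers:
\begin{equation}
\big|\{j\in X-X: j\neq0,\ q\mid j\}\big|\geq T/q\quad(1\leq q<T).
\label{eq:pigeon}
\end{equation}
Indeed, some residue class modulo $q$ contains $u=\lceil T/q\rceil\geq2$ elements of $X$, and these have at least $2(u-1)\geq u$ non-zero differences.

Choose $\alpha\in(0,1)$ with $1-\alpha+\alpha\log\alpha\geq1-\epsilon$, and put $z=2e^{1/\alpha}$. Define
\begin{gather*}
\set P:=\{p:\ p\mid (L/a),\ (2C+z)m<p\leq w^{1/(5z)}\},\\
\lambda:=\sum_{p\in\set P}\frac1p .
\end{gather*}
A prime that occurs in~\eqref{eq:rho} but not in $\set P$ lies in $(m,(2C+z)m]$ or in $(w^{1/(5z)},w]$. The reciprocals of all such primes have sum $O_\epsilon(1)$. Hence
\begin{equation}
e^{-\lambda}=O_\epsilon(\rho).
\label{eq:lambda}
\end{equation}

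For $x\in\Z_L$, let $\nu(x)$ be the number of $p\in\set P$ that divide $x$. This is well defined because these primes divide $L$. By the Chinese remainder theorem, for every $\theta>0$,
\begin{equation}
\sum_{x\in\Z_L}\theta^{\nu(x)}=L\prod_{p\in\set P}\Big(1+\frac{\theta-1}p\Big).
\label{eq:moment}
\end{equation}
An element of $\set T$ has order less than every $p\in\set P$, so it reduces to $0$ modulo $p$. Adding it to $x$ does not change $\nu(x)$. Let
\[
\set B:=\{x\in\Z_L:\nu(x)\leq\alpha\lambda\}.
\]
Taking $\theta=\alpha$ in~\eqref{eq:moment}, we get
\[
|\set B|\leq\alpha^{-\alpha\lambda}Le^{-(1-\alpha)\lambda}\leq Le^{-(1-\epsilon)\lambda}.
\]
Fix one line for each codeword, with data $g$, $X$, $T$ and $\delta_j$. We divide the codewords into two classes.

{\it Case 1: $g\in\set B$.} By~\eqref{eq:pigeon}, $X-X$ contains at least $T/a$ non-zero elements $j=ia$. They satisfy $|i|\leq Cw/a\leq Cm$, so no prime of $\set P$ divides $i$. Therefore $ig\in\set B$, and $\delta_j\in a\set B+\set T$, where $a\set B=\{ax:x\in\set B\}$.

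All primes of $\set P$ divide $L/a$, so $\set B$ is invariant under translation by $L/a$. The kernel of multiplication by $a$ is generated by $L/a$ and has $a$ elements. It follows that $|a\set B|=|\set B|/a$. Since different codewords have disjoint non-zero differences, we obtain $\sum T/a\leq|\set T||\set B|/a$, and hence
\begin{equation}
\sum_{\text{Case 1}}T\leq2C^2Le^{-(1-\epsilon)\lambda}.
\label{eq:case1}
\end{equation}

{\it Case 2: $g\notin\set B$.} Let $\set P'$ be the set of primes in $\set P$ that do not divide $g$. Let $\set Q$ be the set of squarefree integers all of whose prime factors lie in $\set P'$. For $q\in\set Q$ put $b(q)=\prod_{p\mid q}(z-1)$. Then
\[
z^{\nu(\delta_j)}=z^{\nu(jg)}=z^{\nu(g)}\sum_{q\in\set Q,\ q\mid j}b(q).
\]
Sum over $j$, and apply~\eqref{eq:pigeon} to each $q\leq\sqrt w<T$. This gives
\begin{equation}
\sum_{x\in d^*(\set I)}z^{\nu(x)}\geq Tz^{\nu(g)}\sum_{q\in\set Q,\ q\leq\sqrt w}\frac{b(q)}q.
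\label{eq:trunc}
\end{equation}
Write
\[
\Pi:=\prod_{p\in\set P}\Big(1+\frac{z-1}p\Big),\quad
\Pi':=\prod_{p\in\set P'}\Big(1+\frac{z-1}p\Big).
\]
The numbers $b(q)/(q\Pi')$ form a probability distribution on $\set Q$, under which $p$ divides $q$ with probability at most $z/p$. For large $w$, the mean of $\log q$ is at most
\[
z\sum_{p\leq w^{1/(5z)}}\frac{\log p}p\leq\frac14\log w.
\]
By Markov's inequality, the last sum in~\eqref{eq:trunc} is at least $\Pi'/2$. Every factor of $\Pi$ is at most $2$, because $p>z$. Hence $\Pi'\geq2^{-\nu(g)}\Pi$. As $\nu(g)>\alpha\lambda$, we arrive at
\[
\sum_{x\in d^*(\set I)}z^{\nu(x)}\geq\frac T2\,\Pi\Big(\frac z2\Big)^{\alpha\lambda}=\frac T2\,\Pi e^{\lambda}.
\]
By~\eqref{eq:basic} and~\eqref{eq:moment}, the left-hand sides add up to at most $L\Pi$. Therefore
\begin{equation}
\sum_{\text{Case 2}}T\leq2Le^{-\lambda}.
\label{eq:case2}
\end{equation}
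The lemma follows from \eqref{eq:lambda}, \eqref{eq:case1} and \eqref{eq:case2}.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $K$, depending only on $\epsilon$, such that the following holds. Let $w\geq2$ and $L\geq w^2$, let $a<w$ be a divisor of $L$, and define $m$ and $\rho$ by~\eqref{eq:rho}. Then
\begin{equation}
M(L,w)\leq\frac{m}{4m-2}\cdot\frac Lw\,\big(1+K\rho^{1-\epsilon}\big).
\label{eq:main}
\end{equation}
\end{theorem}

\begin{IEEEproof}
If $w$ is bounded in terms of $\epsilon$, then $\rho$ is bounded below, and~\eqref{eq:main} follows from $M(L,w)\leq L/(w-1)$ by enlarging $K$. So assume that $w$ is large.

Let $\C$ be an $(L,w)$-$\CAC$. Remove the codewords excluded in Lemma~\ref{lem:structure}, and let $D$ be their number. Since $L\geq w^2$,
\[
D=O(L^{1/4})=O(w^{-1/2}L/w).
\]
Add the inequalities (a) and (b) over the remaining codewords. Use~\eqref{eq:basic} with $f=1$, and apply Lemma~\ref{lem:scarce} to the codewords of type (b). We obtain
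\begin{align*}
(|\C|-D)\Big(4w-\frac{2w}m-E\Big)&\leq L+2\sum_{\text{type (b)}}T\\
&\leq L\big(1+O_\epsilon(\rho^{1-\epsilon})\big).
\end{align*}
Here $4w-2w/m\geq3w$ and $E=O(w^{1-1/C})$. Thus
\[
|\C|\leq\frac{L}{4w-2w/m}\Big(1+O_\epsilon(\rho^{1-\epsilon})+O(w^{-1/C})\Big).
\]
The last error term is absorbed by the preceding one, because $\rho\geq c/\log w$.
\end{IEEEproof}

{\bf Remark:} It matters that the primes in $\rho$ divide $L/a$ and not only $L$. Let $w=y!/2$ and $L=y!\,p$ with $p>y!$. This length is divisible by every prime up to $y$, and by $w/2$, $w/3$, and so on. Yet Construction~\ref{con:line} gives $M(L,w)\geq L/(2w)$.

\section{Optimality of the Bound and the Constructions}\label{sec:optimal}

We first show that the constant in Theorem~\ref{thm:main} cannot be lowered for any $m$.

\begin{theorem}\label{thm:sharp}
For each $m\geq2$ there is a sequence of triples $(L,w,a)$ as in Theorem~\ref{thm:main}, with $\lceil w/a\rceil=m$ and $\rho\to0$, along which
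\[
M(L,w)\sim\frac m{4m-2}\cdot\frac Lw.
\]
\end{theorem}

\begin{IEEEproof}
Let $a\to\infty$ through the primes, and put $w=ma$. Choose $y\to\infty$ so slowly that $y!=o(a)$. Let $N$ be the least multiple of $y!$ that is at least $(2a-1)(2m-1)$ and is not divisible by $a$. Of two consecutive multiples of $y!$, at most one is divisible by $a$. Hence $N\sim(4m-2)a$.

Put $L=Na\ell$, with a prime $\ell$ that is sufficiently large in terms of $a$. Construction~\ref{con:strip} gives
\[
M(L,w)\geq(1-o(1))\frac LN=(1-o(1))\frac m{4m-2}\cdot\frac Lw.
\]
Every prime up to $y$ divides $L/a$, so $\rho\to0$. Theorem~\ref{thm:main} gives the matching upper bound.
\end{IEEEproof}

When $m$ is large, the bound is attained asymptotically for every length $L\geq5w^2$ with small $\rho$.

\begin{theorem}\label{thm:quarter}
For every $\eta>0$ there are positive integers $m_0$, $Q$ and $w_0$ with the following property. If $w\geq w_0$, and $L\geq5w^2$ is a multiple of $Qa$ for some integer $a$ with $w/(2m_0)<a\leq w/m_0$, then
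\[
(1-\eta)\frac L{4w}\leq M(L,w)\leq(1+\eta)\frac L{4w}.
\]
\end{theorem}

\begin{IEEEproof}
The lower bound follows from Corollary~\ref{cor:lower}. For the upper bound, note that $m_0\leq m\leq2m_0$, so
\[
\frac{m}{4m-2}\leq\frac14\Big(1+\frac1{2m_0-1}\Big).
\]
Choose $m_0$ large. Let $Q$ be the product of the primes in $(2m_0,y]$, and take $w_0\geq y$. Then $\rho\leq\prod_{p\mid Q}(1-1/p)$, which tends to $0$ as $y\to\infty$. Apply Theorem~\ref{thm:main} with $\epsilon=1/2$ and $y$ large.
\end{IEEEproof}

{\bf Remark:} These lengths are not very rare. By a theorem of Ford~\cite{Ford}, the integers with a divisor in $(x,2x]$ have density of order $(\log x)^{-\beta}(\log\log x)^{-3/2}$, where $\beta=0.086\ldots$. For fixed $\eta$ and large $w$, Theorem~\ref{thm:quarter} therefore covers a set of lengths of density at least $(\log w)^{-0.09}$.

\begin{theorem}\label{thm:liminf}
For every $\epsilon\in(0,1)$ and $w\geq3$,
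\[
\frac1{4w-4}\leq\liminf_{L\to\infty}\frac{M(L,w)}L
\leq\frac{1+O_\epsilon\big((\log w)^{-1+\epsilon}\big)}{4w}.
\]
\end{theorem}

\begin{IEEEproof}
The first inequality follows from Corollary~\ref{cor:lower}. For the second, let $a=\lfloor w/\log w\rfloor$, and let $L$ run through the multiples of $a\prod_{p\leq w}p$. Then $m\sim\log w$, and $\rho=O(\log m/\log w)$ by Mertens' estimate. Apply Theorem~\ref{thm:main} with $\epsilon/2$.
\end{IEEEproof}

Together with~\eqref{eq:limsup}, this says that the lower limit of $M(L,w)/L$ is at least half of the upper limit for every weight, and that the ratio tends to one half. All intermediate constants occur as well.

\begin{corollary}\label{cor:range}
The set of limit points of $wM(L,w)/L$, as $w\to\infty$ with $L\geq5w^2$, is exactly the interval $[1/4,1/2]$.
\end{corollary}

\begin{IEEEproof}
Every limit point lies in this interval, by Corollary~\ref{cor:lower} and~\eqref{eq:SWC}. The set of limit points is closed, so it suffices to obtain each $\kappa\in(1/4,1/2]$.

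Take $\eta>0$ with $(1+\eta)/4<\kappa$. Let $Q$ and $w_0$ be as in Theorem~\ref{thm:quarter}, and let $w_1\geq\max(w_0,m_0,1/\eta)$. Choose $y$ such that $Q\cdot w_1!$ divides $y!$ and $w_2:=y!/2>w_1$. Let $L=y!\,p$ with a prime $p>2\,y!$, so that $L\geq5w_2^2$.

Put $\phi(w)=wM(L,w)/L$. Theorem~\ref{thm:quarter} gives $\phi(w_1)<\kappa$, and Construction~\ref{con:line} gives $\phi(w_2)\geq1/2$. Since $M(L,w)$ is non-increasing in $w$, we have $\phi(w+1)\leq(1+1/w)\phi(w)$. The least $w>w_1$ with $\phi(w)\geq\kappa$ therefore satisfies $w\leq w_2$ and $\phi(w)\leq(1+\eta)\kappa$. Let $\eta\to0$.
\end{IEEEproof}

\section{Conclusion}

The main term $L/(2w)$ of the general bound on the size of CAC can be replaced by $\frac{m}{4m-2}\cdot\frac Lw$ when $L$ has a divisor $a$ with $\lceil w/a\rceil=m$ and $L/a$ has many small prime factors. Each of these constants is optimal, and no condition on a length $L\geq5w^2$ can lead to an asymptotic constant below $1/4$.

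We have not determined the asymptotic value of $M(L,w)$ for every sequence of lengths, nor the exact lower limit for a fixed weight. For lengths without small prime factors, our results do not improve~\eqref{eq:SWC}. In particular, we do not know whether its additive term $\pi(2w-2)/2$ can be replaced by an absolute constant.

\end{document}
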